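\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dis}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The discrete Laplacian via Cauchy's theorem]
{Harmonic analysis of the discrete Laplacian via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciaurri, Gillespie, Roncal, Torrea and Varona proved that the heat and Poisson
maximal operators and the square function of
\[
\Delta_{\dis}f(n)=f(n+1)-2f(n)+f(n-1),\qquad n\in\Z,
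\]
are norms of vector-valued Calder\'on--Zygmund operators, and hence satisfy
weighted inequalities of strong and weak type. We give a short proof of this
theorem and of its companion on conjugate harmonic functions.

The multipliers involved are holomorphic and bounded on a rhombus with diagonal
$[0,2\pi]$. Once the Fourier integral is moved to the sides of the rhombus,
every kernel estimate reduces to a bound for $\int_0^1y^je^{-|n|y}\,dy$,
$j=0,1$. No Bessel functions are used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple proof of the results of
\'O.~Ciaurri, T.~A. Gillespie, L.~Roncal, J.~L. Torrea and J.~L. Varona
\cite{CGRTV} about the discrete Laplacian $\Delta_{\dis}=\widetilde DD$ on $\Z$,
where
\[
Df(n)=f(n+1)-f(n),\qquad \widetilde Df(n)=f(n)-f(n-1).
\]
Its heat and Poisson semigroups are the convolutions $W_tf=G_t*f$ and
$P_tf=\cP_t*f$, $t\ge0$, with the kernels
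\begin{equation}\label{eq:kernels}
G_t=e^{t\Delta_{\dis}}\delta_0,\qquad
\cP_t=\int_0^\infty G_{t^2/(4u)}\,\frac{e^{-u}}{\sqrt{\pi u}}\,du .
\end{equation}
We shall deal with the following operators:
\begin{enumerate}
\item[(i)] The fractional powers
\[
(-\Delta_{\dis})^\sigma f=\frac1{\Gamma(-\sigma)}\int_0^\infty
(W_tf-f)\,\frac{dt}{t^{1+\sigma}},\qquad 0<\sigma<1.
\]
\item[(ii)] The maximal operators $W^*f=\sup_{t\ge0}|W_tf|$ and
$P^*f=\sup_{t\ge0}|P_tf|$.
\item[(iii)] The square function
$gf=\big(\int_0^\infty|t\partial_tW_tf|^2\,\frac{dt}t\big)^{1/2}$.
\item[(iv)] The Riesz transforms, which are the convolution operators given on
finitely supported sequences by
\[
\cR=\lim_{\alpha\to(1/2)^-}D(-\Delta_{\dis})^{-\alpha},\qquad
\widetilde\cR=\lim_{\alpha\to(1/2)^-}\widetilde D(-\Delta_{\dis})^{-\alpha}.
\]
\item[(v)] The conjugate harmonic functions $Q_tf=\cR P_tf$ and
$\widetilde Q_tf=\widetilde\cR P_tf$, with their maximal operators
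$Q^*f=\sup_{t\ge0}|Q_tf|$ and $\widetilde Q^*f=\sup_{t\ge0}|\widetilde Q_tf|$.
\end{enumerate}

We prove all three theorems of \cite{CGRTV} and keep their numbering. The
substantial ones are Theorems~\ref{thm:CZ} and~\ref{thm:conj}. The first is a
comparison principle, which for $h=0$ is a maximum principle.

\begin{thm}\label{thm:max}
Let $0<\sigma<1$, and let $f,h\in\ell^2$ satisfy $f\ge h$ and $f(n_0)=h(n_0)$.
Then $(-\Delta_{\dis})^\sigma f(n_0)\le(-\Delta_{\dis})^\sigma h(n_0)$, and
equality forces $f=h$.
\end{thm}

A positive sequence $w$ belongs to the Muckenhoupt class $A_p$ if, for all finite
intervals $I\subset\Z$,
\[
\Big(\sum_Iw\Big)\Big(\sum_Iw^{-1/(p-1)}\Big)^{p-1}\le C|I|^p
\]
when $1<p<\infty$, and $\sum_Iw\le C|I|\min_Iw$ when $p=1$. Let $\B$ be a Banach
space and $K:\Z\to\B$. The map $f\mapsto K*f$, defined on finitely supported
sequences, is a \emph{Calder\'on--Zygmund operator} if it is bounded from
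$\ell^2$ into $\ell^2_\B$ and
\begin{equation}\label{eq:CZ}
\|K(n)\|_\B\le\frac C{|n|+1},\qquad
\|DK(n)\|_\B\le\frac C{(|n|+1)^2},\qquad n\in\Z.
\end{equation}
We need two spaces of functions of $t$: the space $\B_\infty$ of bounded
continuous functions on $[0,\infty)$ with the supremum norm, and
$\B_2=L^2((0,\infty),\frac{dt}t)$.

\begin{thm}\label{thm:CZ}
The families $\{W_t\}$ and $\{P_t\}$ are $\B_\infty$-valued Calder\'on--Zygmund
operators, and $\{t\partial_tW_t\}$ is a $\B_2$-valued one. Their norms $W^*$,
$P^*$ and $g$ are bounded on $\ell^p(w)$ if $1<p<\infty$ and $w\in A_p$, and map
$\ell^1(w)$ boundedly into weak-$\ell^1(w)$ if $w\in A_1$.
\end{thm}

\begin{thm}\label{thm:conj}
Let $1\le p<\infty$, $w\in A_p$ and $f\in\ell^p(w)$.
\begin{itemize}
\item[(i)] $Q^*$ and $\widetilde Q^*$ are bounded on $\ell^p(w)$ if $p>1$, and
from $\ell^1(w)$ into weak-$\ell^1(w)$ if $p=1$.
\item[(ii)] The Cauchy--Riemann systems
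\[
\begin{cases}
\partial_tQ_tf=-DP_tf,\\ \widetilde DQ_tf=\partial_tP_tf,
\end{cases}
\qquad
\begin{cases}
\partial_t\widetilde Q_tf=-\widetilde DP_tf,\\ D\widetilde Q_tf=\partial_tP_tf
\end{cases}
\]
hold, and $\partial_t^2+\Delta_{\dis}$ annihilates $Q_tf$ and $\widetilde Q_tf$.
\item[(iii)] As $t\to0$, $Q_tf\to\cR f$ and $\widetilde Q_tf\to\widetilde\cR f$
at every point, and also in $\ell^p(w)$ if $p>1$.
\end{itemize}
\end{thm}

The difficulty in these theorems is to verify \eqref{eq:CZ}. In \cite{CGRTV} one
writes $G_t(n)=e^{-2t}I_n(2t)$ and derives from Schl\"afli's integral formulas
for the differences of the Bessel functions $I_n$ up to order three. The heat
kernel, the square function and the conjugate kernel then need separate
computations with Beta and Gamma functions. L.~Abadias and
M.~De Le\'on-Contreras \cite{AD} carried this technique to differences of any
order, and Ciaurri \cite{Ci} treated $\Z^N$ by means of inequalities for
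quotients of Bessel functions. V.~Almeida, J.~J. Betancor and
L.~Rodr\'iguez-Mesa \cite{ABR} start, as we do, from the Fourier integral of
$G_t$. They integrate by parts on the real line, and for $g$ this leads to
oscillatory double integrals. T.~A. Bui and X.~T. Duong \cite[Section~2.1]{BD}
deduced from Schl\"afli's integral that $W^*$ is dominated by the
Hardy--Littlewood maximal operator. That is a shortcut to the mapping properties
of $W^*$, but not to the smoothness estimates or to the square function.

Here all instances of \eqref{eq:CZ}, for every kernel and in both norms, come
from a single application of Cauchy's theorem (Proposition~\ref{prop:contour}).
The path does not depend on $t$, so the norm of $\B$ can simply be taken under
the integral sign. There is no integration by parts and no decomposition in $t$
or in frequency. The device itself is classical. It is the one by which
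P.~Flajolet and A.~Odlyzko \cite{FO} bound Taylor coefficients, and it reflects
the known link between bounded holomorphic functional calculus and singular
integrals, see \cite{DR}. A rectangular contour is used for the lattice heat
kernel by U.~S. Fjordholm, K.~H. Karlsen and P.~H.~C. Pang \cite{FKP}. Our
contribution is to notice that one fixed rhombus replaces all the kernel
computations of \cite{CGRTV}.

The Calder\'on--Zygmund framework, the identification of the multipliers and the
derivation of Theorem~\ref{thm:max} from positivity follow \cite{CGRTV}, but no
result of that paper is assumed. We quote two general theorems: the
Hardy--Littlewood maximal theorem on $\ell^2$, and the weighted theorem for
vector-valued Calder\'on--Zygmund operators, which is quoted for the same
purpose in \cite{CGRTV}. Stein's theory of diffusion semigroups, also used
there, is not needed.

Section~\ref{sec:semigroups} contains the basic properties of the semigroups and
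the proof of Theorem~\ref{thm:max}. Theorems~\ref{thm:CZ} and~\ref{thm:conj} are
proved in Sections~\ref{sec:CZ} and~\ref{sec:conj}. The weighted
Calder\'on--Zygmund theorem is stated in Section~\ref{sec:weights}, together with
the routine passage from finitely supported sequences to $\ell^p(w)$.

\section{The semigroups, their multipliers and the maximum principle}
\label{sec:semigroups}

We say that the kernel $K$, or the operator $f\mapsto K*f$, has multiplier $m$ if
\[
K(n)=\frac1{2\pi}\int_0^{2\pi}m(\theta)e^{in\theta}\,d\theta,\qquad n\in\Z.
\]
Consider the entire functions
\[
\omega(z)=2\sin\frac z2,\qquad \rho(z)=ie^{iz/2},\qquad
\widetilde\rho(z)=ie^{-iz/2},
\]
and note that $\rho\widetilde\rho=-1$. The multipliers of $D$ and $\widetilde D$
are $e^{i\theta}-1=\rho\omega$ and $1-e^{-i\theta}=\widetilde\rho\omega$, so that
of $-\Delta_{\dis}$ is $\omega^2$. We have chosen the period $[0,2\pi]$ because
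$\omega\ge0$ there. Thus the subordination identity
\[
\int_0^\infty e^{-t^2\beta^2/(4u)}\frac{e^{-u}}{\sqrt{\pi u}}\,du=e^{-t\beta},
\qquad \beta\ge0,
\]
shows that $P_t$ has multiplier $e^{-t\omega}$. Also, the multiplier
$\rho\,\omega^{1-2\alpha}$ of $D(-\Delta_{\dis})^{-\alpha}$ tends boundedly to
$\rho$ on $(0,2\pi)$, and similarly for $\widetilde D$. We obtain a list of
entire functions:
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c|c}
W_t&t\partial_tW_t&P_t&\cR&\widetilde\cR&Q_t&\widetilde Q_t\\ \hline
e^{-t\omega^2}&-t\omega^2e^{-t\omega^2}&e^{-t\omega}&\rho&\widetilde\rho&
\rho e^{-t\omega}&\widetilde\rho e^{-t\omega}
\end{array}
\end{equation}
We write $\cQ_t$ and $\widetilde\cQ_t$ for the kernels with the last two
multipliers. By direct integration, $\cR$ and $\widetilde\cR$ have the kernels%
\footnote{In the arXiv version of \cite{CGRTV} these kernels are printed with the
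opposite sign. This does not affect any of the theorems.}
\begin{equation}\label{eq:Riesz}
\cQ_0(n)=-\frac1{\pi(n+1/2)},\qquad \widetilde\cQ_0(n)=-\frac1{\pi(n-1/2)}.
\end{equation}

Let $Mf(n)=\sup_{N\ge0}\frac1{2N+1}\sum_{|k|\le N}|f(n-k)|$ be the
Hardy--Littlewood maximal operator, which is bounded on $\ell^2$. The next proof
combines two standard devices, the uniformization of a Markov chain and the
decomposition of a radially decreasing kernel into averages.

\begin{prop}\label{prop:M}
We have $G_t(n)>0$ for all $t>0$ and $n\in\Z$. Moreover, $W_t|f|\le Mf$ and
$P_t|f|\le Mf$ for every sequence $f$ and every $t\ge0$.
\end{prop}

\begin{proof}
Put $Ah(n)=h(n-1)+h(n)+h(n+1)$. Then $\Delta_{\dis}=A-3I$ and
\[
G_t=e^{-3t}\sum_{k\ge0}\frac{t^k}{k!}A^k\delta_0 .
\]
The sequence $A^k\delta_0$ is positive on $[-k,k]$, vanishes elsewhere and has
sum $3^k$. Hence $G_t$ has sum $1$, and is positive for $t>0$. If $h$ is a
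nonincreasing function of $|n|$, so is $Ah$, because
$Ah(n)-Ah(n+1)=h(n-1)-h(n+2)\ge0$ for $n\ge0$. Therefore $G_t$ is a nonincreasing
function of $|n|$, and
\[
G_t=\sum_{N\ge0}\big(G_t(N)-G_t(N+1)\big)\mathbf 1_{[-N,N]}
\]
is a convex combination of the kernels $\frac1{2N+1}\mathbf 1_{[-N,N]}$. This
gives $W_t|f|\le Mf$. By \eqref{eq:kernels}, $\cP_t$ is an average of heat
kernels, so $P_t|f|\le Mf$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Since $0\le\omega^2\le4$ on $[0,2\pi]$, we have
$\|W_tf-f\|_{\ell^2}\le\min\{4t,1\}\|f\|_{\ell^2}$, so the integral defining
$(-\Delta_{\dis})^\sigma$ converges on $\ell^2$. Let $u=f-h$. Then $u\ge0$,
$u(n_0)=0$, and
\[
(-\Delta_{\dis})^\sigma u(n_0)=\frac1{\Gamma(-\sigma)}\int_0^\infty
G_t*u(n_0)\,\frac{dt}{t^{1+\sigma}}.
\]
As $G_t>0$ and $\Gamma(-\sigma)<0$, this is negative unless $u=0$.
\end{proof}

\section{Maximal operators and the $g$-function as norms of
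Calder\'on--Zygmund operators}
\label{sec:CZ}

In this section we prove Theorem~\ref{thm:CZ}. Let $\Omega\subset\C$ be the
closed rhombus with vertices $0$, $\pi+i$, $2\pi$ and $\pi-i$.

\begin{prop}\label{prop:contour}
Let $\B$ be $\B_\infty$ or $\B_2$. Let $m_t(z)$ be continuous on
$[0,\infty)\times\C$ and entire in $z$, with
$\sup_{z\in\Omega}\|t\mapsto m_t(z)\|_\B<\infty$. Then the kernel $K=\{K_t\}$
with multipliers $m_t$ satisfies \eqref{eq:CZ}.
\end{prop}

\begin{proof}
Let $\gamma$ go from $0$ to $2\pi$ along the two upper sides of $\Omega$ if
$n\ge0$, and along the two lower sides if $n<0$. By Cauchy's theorem, for each
$t$,
\[
D^jK_t(n)=\frac1{2\pi}\int_\gamma m_t(z)(e^{iz}-1)^je^{inz}\,dz,\qquad j=0,1.
\]
Parametrize each side by $y=|\im z|\in[0,1]$. Then $|e^{inz}|=e^{-|n|y}$ and
$|dz|=\sqrt{\pi^2+1}\,dy$. Also $|e^{iz}-1|\le Cy$, because $e^{iz}-1$ vanishes
at $0$ and at $2\pi$. By Minkowski's integral inequality,
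\[
\|D^jK(n)\|_\B\le C\int_0^1y^je^{-|n|y}\,dy\le\frac C{(|n|+1)^{j+1}}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:kernels}
The kernels $G_t$, $\cP_t$, $\cQ_t$, $\widetilde\cQ_t$, and each of their
derivatives in $t$, satisfy \eqref{eq:CZ} in $\B_\infty$. The kernel
$t\partial_tG_t$ satisfies \eqref{eq:CZ} in $\B_2$.
\end{prop}

\begin{proof}
Let $z=x+iy\in\Omega\setminus\{0,2\pi\}$ and $d=\min\{x,2\pi-x\}$, so that
$0<d\le\pi$ and $|y|\le d/\pi$. From
$\omega(z)=2\sin\frac x2\cosh\frac y2+2i\cos\frac x2\sinh\frac y2$ we get
$\re\omega>0$ and
\[
\frac{|\im\omega|}{\re\omega}=\cot\frac d2\,\tanh\frac{|y|}2
\le\frac{|y|}d\le\frac1\pi<\tan\frac\pi6 .
\]
Thus $|\arg\omega|\le\pi/6$, and so $2\re(\omega^2)\ge|\omega|^2$. It follows that
\begin{equation}\label{eq:bounds}
|e^{-t\omega}|\le1,\quad |e^{-t\omega^2}|\le1,\quad
\int_0^\infty|t\omega^2e^{-t\omega^2}|^2\,\frac{dt}t
=\frac{|\omega|^4}{(2\re(\omega^2))^2}\le1 .
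\end{equation}
At $z=0$ and $z=2\pi$ the three bounds are trivial, since $\omega=0$. The factors
$\rho$ and $\widetilde\rho$, and the powers of $\omega$ produced by
differentiation in $t$, are bounded on $\Omega$ and independent of $t$. In view
of \eqref{eq:table}, Proposition~\ref{prop:contour} applies in every case.
\end{proof}

\begin{rem}\label{rem:termwise}
Let $K_t$ be one of $G_t$, $\cP_t$, $\cQ_t$, $\widetilde\cQ_t$, and let
$f\in\ell^p(w)$ with $w\in A_p$, $1\le p<\infty$. Then
$\sum_k|f(k)|/(|n-k|+1)<\infty$, see Proposition~\ref{prop:sum} below. By
Proposition~\ref{prop:kernels}, the series $K_t*f(n)$ and its termwise
derivatives converge uniformly in $t\ge0$. Hence $K_t*f(n)$ is smooth on
$[0,\infty)$, and $\partial_t^j(K_t*f)=(\partial_t^jK_t)*f$ for all $j$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
The kernel estimates are in Proposition~\ref{prop:kernels}. The operators $W^*$
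and $P^*$ are bounded on $\ell^2$ by Proposition~\ref{prop:M}. So is $g$, by
Plancherel's theorem and the last bound in \eqref{eq:bounds}, used on $[0,2\pi]$.
Thus the three families are Calder\'on--Zygmund operators. For $f\in\ell^p(w)$ we
have $W^*f=\|G_t*f\|_{\B_\infty}$, $P^*f=\|\cP_t*f\|_{\B_\infty}$ and, by
Remark~\ref{rem:termwise}, $gf=\|(t\partial_tG_t)*f\|_{\B_2}$. The weighted
inequalities now follow from Theorem~A and Proposition~\ref{prop:sum} in
Section~\ref{sec:weights}.
\end{proof}

\section{Conjugate harmonic functions and their boundary values}
\label{sec:conj}

The kernels $\cQ_t$ and $\widetilde\cQ_t$ have already been estimated, so
Theorem~\ref{thm:conj} requires no further kernel bounds.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
We treat $Q_t$. For $\widetilde Q_t$, exchange $\rho$ with $\widetilde\rho$ and
$D$ with~$\widetilde D$.

Let us first check that $Q_tf=\cR P_tf$ is well defined and equals $\cQ_t*f$. The
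operator $P_t$ is bounded on $\ell^p(w)$. For $p>1$ this is contained in
Theorem~\ref{thm:CZ}. For $p=1$ we use that $\cP_t$ is even and nonnegative,
Proposition~\ref{prop:M} and the $A_1$ condition:
\[
\sum_\Z(P_t|f|)\,w=\sum_\Z|f|\,P_tw\le\sum_\Z|f|\,Mw\le C\sum_\Z|f|\,w .
\]
By Propositions~\ref{prop:kernels} and~\ref{prop:sum}, $\cR P_tf(n)$ and
$\cQ_t*f(n)$ are therefore continuous linear functionals of $f\in\ell^p(w)$. They
agree on finitely supported sequences by \eqref{eq:table}, hence everywhere.

(i) For finitely supported $f$ we have $Q_tf=P_t\cR f$, so $Q^*f\le M(\cR f)$ by
Proposition~\ref{prop:M}. Since $|\rho|=1$ on $[0,2\pi]$, it follows that
$\|Q^*f\|_{\ell^2}\le C\|f\|_{\ell^2}$. By Proposition~\ref{prop:kernels},
$\{Q_t\}$ is a $\B_\infty$-valued Calder\'on--Zygmund operator, and Theorem~A and
Proposition~\ref{prop:sum} apply.

(ii) By Remark~\ref{rem:termwise} it is enough to check the equations for the
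kernels, that is, for the multipliers. There they read
\[
\partial_t(\rho e^{-t\omega})=-\rho\omega\,e^{-t\omega},\quad
\widetilde\rho\omega\,(\rho e^{-t\omega})=\partial_te^{-t\omega},\quad
(\partial_t^2-\omega^2)(\rho e^{-t\omega})=0 .
\]
All three are immediate, the second because $\rho\widetilde\rho=-1$.

(iii) We have $Q_0f=\cR f$, and $Q_tf(n)$ is continuous at $t=0$ by
Remark~\ref{rem:termwise}. If $p>1$, then $|Q_tf-\cR f|\le2Q^*f\in\ell^p(w)$, and
dominated convergence gives the limit in norm.
\end{proof}

\section{Standard results about weighted spaces}
\label{sec:weights}

By telescoping, \eqref{eq:CZ} implies $\|K(n-k)-K(n)\|_\B\le C|k|/n^2$ for
$|n|>2|k|$. So $K$ is a standard kernel on the space of homogeneous type $\Z$,
with the usual distance and the counting measure. The general theory
\cite{RRT,RT} gives the following.

\begin{thmA}
Let $f\mapsto K*f$ be a Calder\'on--Zygmund operator with values in a Banach
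space $\B$, and let $w\in A_p$, $1\le p<\infty$. There is a constant $C$ such
that, for all finitely supported $f$,
\begin{align*}
\big\|\,\|K*f\|_\B\big\|_{\ell^p(w)}&\le C\|f\|_{\ell^p(w)}
&&\text{if }p>1,\\
\sup_{\lambda>0}\lambda\,w\big(\{n:\|K*f(n)\|_\B>\lambda\}\big)
&\le C\|f\|_{\ell^1(w)}&&\text{if }p=1.
\end{align*}
\end{thmA}

The restriction on the support is removed as follows. The proof uses only
Theorem~A and formula \eqref{eq:Riesz}.

\begin{prop}\label{prop:sum}
Let $w\in A_p$, $1\le p<\infty$. For every $f\in\ell^p(w)$ and $n\in\Z$,
\begin{equation}\label{eq:sum}
\sum_{k\in\Z}\frac{|f(k)|}{|n-k|+1}\le Cw(n)^{-1/p}\|f\|_{\ell^p(w)} .
\end{equation}
Consequently, in Theorem~A the series $K*f(n)$ converges absolutely in $\B$, and
the inequalities hold, for all $f\in\ell^p(w)$.
\end{prop}

\begin{proof}
The operator $\cR$ is an isometry of $\ell^2$ with the kernel \eqref{eq:Riesz},
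so it is a scalar Calder\'on--Zygmund operator. Either inequality of Theorem~A
then gives $|\cR h(n)|\le Cw(n)^{-1/p}\|h\|_{\ell^p(w)}$ for finitely
supported~$h$. Take $h(k)=|f(k)|\sgn(n-k+\frac12)\mathbf 1_{[-N,N]}(k)$ and let
$N\to\infty$ to obtain \eqref{eq:sum}. By \eqref{eq:CZ} and \eqref{eq:sum}, the
series $K*f(n)$ converges absolutely in $\B$. Fatou's lemma, applied to the
truncations $f\mathbf 1_{[-N,N]}$, extends both inequalities to~$f$.
\end{proof}

\end{document}
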